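\documentclass[12pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}

\title[Quotients smooth in codimension two]{Quotients of abelian varieties that are smooth in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of automorphisms of a complex abelian variety $A$, not necessarily fixing the origin, whose pseudoreflections generate an irreducible linear group. We classify the pairs $(A,G)$ for which $A/G$ is smooth in codimension two. They come from six infinite families and seven sporadic types of weighted projective spaces. We determine which quotients have terminal or isolated singularities, and we find the optimal bound on the dimension of the singular locus that forces $A/G\cong\PP^n$. For arbitrary $G$, a quotient that is smooth in codimension four is a quasi-\'etale quotient of the product of an abelian variety and projective spaces.
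\end{abstract}

\maketitle

\section{Introduction}

The geometry of the quotient of a complex abelian variety $A$ by a finite group $G$ depends strongly on whether $G$ contains pseudoreflections, that is, non-trivial elements fixing a divisor pointwise. If it contains none, then $A/G$ has torsion canonical class. Such quotients have been studied by Koll\'ar and Larsen \cite{KL}, by Gachet \cite{Gachet}, and by Gleissner and Kotonski \cite{GK}, among others. In general, Shibata \cite{Shibata} shows that $A/G$ has a quasi-\'etale cover that is the product of an abelian variety and a Fano variety.

The smooth quotients are well understood. In \cite{ALA}, Auffarth and Lucchini Arteche consider groups that fix the origin and act irreducibly on $T_0A$. For $n=\dim A\geq3$ they prove that $A/G$ is smooth for exactly two families of pairs $(A,G)$, and then $A/G\cong\PP^n$. With Quezada they found one further example in dimension two \cite{ALAQ}. Later they removed the assumption on the origin \cite{ALAtori}, and Mart\'inez-N\'u\~nez \cite{MN} described the fibrations that arise from reducible actions.

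Singular quotients have been described when the group of all lifts of $G$ to $\C^n$ is generated by pseudoreflections. Popov \cite{Popov} classified these groups. In the irreducible case the quotient is a weighted projective space, by work of Looijenga \cite{Looijenga} and Bernstein--Schwarzman \cite{BS} for Weyl groups and of Rains \cite{Rains} in general. But the assumption on the lifts can fail as soon as $A/G$ is allowed to have singular points, even isolated ones.\\

In this paper we extend the classification of \cite{ALA} to quotients that are \emph{smooth in codimension two}, meaning that the singular locus has codimension at least three. Every quotient is smooth in codimension one, so this is the weakest hypothesis of its kind. It holds for all terminal quotients. We do not assume that $G$ has a fixed point, nor that it is generated by pseudoreflections.

Let $V=T_0A$ and let $\Gamma$ be the group of affine transformations of $V$ that lift elements of $G$, so that $A/G=V/\Gamma$. The group $\Gamma$ determines $(A,G)$ once the translations of $G$ are divided out. Let $R\subset\Gamma$ be the normal subgroup generated by the pseudoreflections, let $W$ be its linear part and let $\Lambda$ be its group of translations. Thus $W$ is generated by the differentials of the pseudoreflections of $G$. We put
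\[Z=V/R,\qquad H=\Gamma/R,\qquad \Omega=N(R)/R,\]
where $N(R)$ is the normalizer in the affine group. Then $H\subset\Omega$ and $A/G=Z/H$.

Table \ref{table} lists the groups $R=\Lambda\rtimes W$ that will occur. In it, $E=\C/M$ is an elliptic curve and $\mu\subset\C^*$ is its group of automorphisms fixing the origin. In the rows with $W=G(m,p,n)$ we require $\zeta_m=e^{2\pi i/m}\in\mu$ and put
\[\Lambda_m=\{x\in M^n\mid x_1+\cdots+x_n\in(1-\zeta_m)M\}.\]
In these rows $\Sigma$ is the group of automorphisms of $\PP^1=E/\mu_m$ that preserve the branch points and their ramification indices; in Example (c) they must also fix the image of the origin. The symbol $K.\Sigma$ denotes an extension of $\Sigma$ by the abelian group $K=(M^n\rtimes G(m,1,n))/R$. Finally, $Q$ is the root lattice, $\omega=\zeta_3$, exponents denote repeated weights, and $c$ is the codimension of $\Sing Z$.

\begin{table}[ht]
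\small
\[
\begin{array}{|c|c|c|c|c|c|}\hline
 & W & \Lambda & Z & c & \Omega\\ \hline\hline
\text{(a)} & G(m,1,n),\ m=2,3,4,6 & M^n & \PP^n & - & \Sigma\\
\text{(b)} & S_{n+1} & M\otimes Q & \PP^n & - & E[n+1]\rtimes\mu\\
\text{(c)} & G(2,1,n) & \Lambda_2 & \PP(1^3,2^{n-2}) & 3 & K.\Sigma\\
\text{(d)} & G(2,2,n),\ n\geq4 & \Lambda_2 & \PP(1^4,2^{n-3}) & 4 & K.\Sigma\\
\text{(e)} & G(3,3,n) & \Lambda_3 & \PP(1^3,3^{n-2}) & 3 & K.\Sigma\\
\text{(f)} & G(4,2,n) & \Lambda_4 & \PP(1^3,2^{n-2}) & 3 & K.\Sigma\\ \hline
 & F_4 & M\otimes Q & \PP(1^2,2^2,3) & 3 & \mu/\{\pm1\}\\
 & E_6 & M\otimes Q & \PP(1^3,2^3,3) & 4 & E[3]\rtimes\mu\\
 & E_7 & M\otimes Q & \PP(1^2,2^3,3^2,4) & 4 & E[2]\rtimes\mu/\{\pm1\}\\
 & E_8 & M\otimes Q & \PP(1,2^2,3^2,4^2,5,6) & 4 & \mu/\{\pm1\}\\
 & G_{31} & \Z[i]\text{-root lattice} & \PP(1,2,3,4,5) & 3 & 1\\
 & G_{33} & \Z[\omega]\text{-root lattice} & \PP(1^2,3^2,4,6) & 3 & (\Z/2\Z)^2\rtimes\mu_3\\
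 & G_{34} & \Z[\omega]\text{-root lattice} & \PP(1,3,4,6,7,9,12) & 3 & 1\\ \hline
\end{array}
\]
\caption{The groups $R$ for $n\geq3$. In Example (d) with $n=4$ and Example (e) with $n=3$, the group $\Omega$ is larger and contains $K.\Sigma$ with index $3$ and $4$, respectively.}\label{table}
\end{table}

We call an element $h\in\Omega$ of prime order $\ell$ \emph{forbidden} in the following cases:
\begin{itemize}
\item[(F1)] In Examples (c)--(f), if $h$ is conjugate to an element of $K$.
\item[(F2)] In Examples (a)--(f), if $(n,\ell)\in\{(3,2),(3,3),(4,2)\}$, unless $h$ is given in suitable coordinates by $[y_1:y_2:-y_3:-y_4:-z]$ on $\PP(1^4,2)$ or by $[y_2:y_3:\omega^{\pm1}y_1:z]$ on $\PP(1^3,3)$.
\item[(F3)] In Example (b) with $n=5$, if $h$ is conjugate to $-1$. In Example (d) with $n=4$, if $\ell=3$ and $h\notin K.\Sigma$.
\item[(F4)] If $(W,\ell)$ is $(F_4,2)$, $(F_4,3)$, $(E_6,2)$ or $(G_{33},3)$.
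\end{itemize}

\begin{theorem}\label{main}
Let $A$ be a complex abelian variety of dimension $n\geq3$ and let $G$ be a finite group of automorphisms of the underlying variety. The following are equivalent:
\begin{itemize}
\item[(1)] $A/G$ is smooth in codimension two and $W$ acts irreducibly on $T_0A$.
\item[(2)] $A/G$ is the quotient of a weighted projective space that is smooth in codimension two by a finite group acting freely in codimension two.
\item[(3)] Up to an affine change of coordinates, $R$ is one of the groups in Table \ref{table}, and $H$ contains no forbidden element.
\end{itemize}
Every pair $(R,H)$ as in $(3)$ occurs.
\end{theorem}

The quotient is smooth exactly in Examples (a) and (b) with $H=1$, which gives back the classification in \cite[Thm.~1.1]{ALA}. Our proof uses the results on smooth quotients only for surfaces. The additional surface of \cite{ALAQ} is the member $n=2$ of Example (f). For $H=1$ the list could also be extracted from the tables of Popov and Rains; the point of the theorem is that it covers all groups $G$.

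We can now say exactly how large a singular locus has to be.

\begin{corollary}\label{cor bound}
Assume that $W$ is irreducible and $n\geq4$, and let $q$ be the largest prime factor of $3(n+1)$. If $A/G$ is singular, then
\[\dim\Sing(A/G)\geq\lfloor n/q\rfloor.\]
For every $n\geq 4$, equality is attained by a group fixing the origin.
\end{corollary}

\begin{corollary}\label{cor isolated}
Assume that $W$ is irreducible and $n\geq3$. The singular quotients $A/G$ with isolated singularities are exactly the following:
\begin{itemize}
\item $\PP^{\ell-1}/H$, from Example (b), with $\ell\geq5$ prime and $0\neq H\subset E[\ell]$;
\item $\PP(1,1,1,2)$, $\PP(1,1,1,3)$ and $\PP(1,1,1,1,2)$;
\item the quotient of $\PP(1,1,1,3)$ by an automorphism of order $3$ as displayed in {\rm(F2)}.
\end{itemize}
\end{corollary}

The terminal quotients, which are Fano varieties of Picard number one, can also be listed.

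\begin{theorem}\label{terminal}
Assume that $W$ is irreducible and $n\geq3$. Then $A/G$ is terminal if and only if it satisfies the conditions of Theorem \ref{main} and neither of the following holds:
\begin{itemize}
\item $W$ is $G(3,3,n)$, $G_{33}$ or $G_{34}$;
\item $W$ is $E_6$ and $H$ contains a conjugate of the scalar $\omega$.
\end{itemize}
\end{theorem}

Without any assumption on $W$ we obtain the following refinement of Shibata's decomposition.

\begin{theorem}\label{general}
Let $G$ be a finite group of automorphisms of a complex abelian variety $A$ such that $A/G$ is smooth in codimension two. Then there is a finite Galois cover
\[A_0\times Z_1\times\cdots\times Z_s\to A/G,\]
\'etale in codimension two, where $A_0$ is an abelian variety and each $Z_j$ is a projective space or appears in Table \ref{table}. Moreover:
\begin{itemize}
\item[(1)] If $A/G$ is smooth in codimension four, then every $Z_j$ is a projective space. If in addition its smooth locus is simply connected, then $A/G$ is a product of projective spaces.
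\item[(2)] If $\Sing(A/G)$ is finite and non-empty and $W$ is reducible, then every $Z_j$ is a projective space. Either they all have dimension at most two, or they all have dimension $\ell-1$ for one prime $\ell\geq5$.
\end{itemize}
\end{theorem}

Example (d) shows that ``four'' cannot be replaced by ``three''. We do not list the Galois groups in Theorem \ref{general}, and the theorem says nothing new when $G$ has no pseudoreflections. No list like that of Theorem \ref{main} can be expected for reducible $W$, since every finite group $F$ occurs as $H$: let $F$ permute the factors of $(\PP^3)^{F}$.\\

The paper is organized as follows. Section \ref{sec actions} relates the singularities of $A/G$ to the parabolic subgroups of $W$ and proves $(2)\Rightarrow(1)$ in Theorem \ref{main}. In Section \ref{sec irreducible} we determine the possible groups $R$. We then compute $Z$, $\Omega$ and the fixed loci for the symmetric groups, the groups $G(m,p,n)$ and the sporadic groups, which completes the proof of Theorem \ref{main}. Section \ref{sec sing} contains the proofs of the remaining statements.

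\section{Group actions and the singular locus of the quotient}\label{sec actions}

\subsection{Generalities}
A \emph{crystallographic group} is a group $\Gamma$ of affine transformations of $V\cong\C^n$ whose translations form a lattice of rank $2n$ and of finite index in $\Gamma$. We fix a Hermitian metric invariant under its linear part, and we define $R$, $W$, $\Lambda$ and $H$ as in the introduction. A pseudoreflection of $\Gamma$ has the form $x\mapsto\sigma x+t$, where $\im(1-\sigma)$ is a line containing $t$. We call it the \emph{root line} of $\sigma$, and we call the fixed hyperplane the \emph{mirror}.

A variety is smooth in codimension $k$ if its singular locus has codimension $>k$. A group acts freely in codimension $k$ if the same holds for the fixed locus of each non-trivial element. By the Chevalley--Shephard--Todd Theorem, the image of $x\in V$ is a smooth point of $V/\Gamma$ if and only if the stabilizer $\Gamma_x$ is generated by pseudoreflections.

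\begin{lemma}\label{lem H}
The group $H$ acts on $V/R$ freely in codimension one. A point $z\in V/R$ has smooth image in $V/\Gamma$ if and only if $z$ is a smooth point and $H_z=1$. In particular, $V/\Gamma$ is smooth in codimension $k$ if and only if $V/R$ is smooth in codimension $k$ and $H$ acts freely in codimension $k$.
\end{lemma}

\begin{proof}
The preimage in $V$ of the fixed locus of a coset $h\in\Gamma/R$ is $\bigcup_{\gamma\in h}\fix(\gamma)$. A non-trivial coset contains no pseudoreflection, which gives the first claim. If $x\in V$ lies over $z$, then $H_z=\Gamma_x/R_x$. Now $\Gamma_x$ is generated by pseudoreflections if and only if $R_x$ is and $\Gamma_x=R_x$.
\end{proof}

\subsection{Parabolic subgroups}
Assume here that $R$ is itself crystallographic. A subgroup $W'\subset W$ is \emph{parabolic} if it is the pointwise stabilizer of a subspace. By Steinberg's theorem \cite{Steinberg} it is generated by pseudoreflections. Their root lines span $U=(V^{W'})^\perp$, and $\dim U$ is the \emph{rank} of $W'$. Define
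\[R_U=\{\gamma\in R\mid\gamma(x)-x\in U\text{ for all }x\in V\}.\]
This group acts on $V=U\oplus U^\perp$ through the first summand.

\begin{lemma}\label{lem slice}
We have the following:
\begin{itemize}
\item[1.] Every pseudoreflection of $W$ is the linear part of a pseudoreflection of $R$.
\item[2.] $R_U$ is a crystallographic group on $U$, with linear part $W'$ and lattice $\Lambda\cap U$.
\item[3.] For $u\in U$ and very general $v\in U^\perp$, the germs of $V/R$ and $(U/R_U)\times U^\perp$ at the images of $u+v$ are isomorphic.
\item[4.] $V/R$ is smooth in codimension $k$ if and only if $U/R_U$ is smooth for every parabolic subgroup of rank at most $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be a root line, let $W_L\subset W$ be the cyclic group fixing $L^\perp$, and let $C_L\subset W_L$ be the linear part of $R_L$. Every element of $R_L$ is a translation or a pseudoreflection, and the groups $C_L$ generate $W$. There is a character of $W$ that equals the determinant on the pseudoreflections whose root line is conjugate to $L$ and is trivial on all other pseudoreflections \cite[Ch.~9]{LT}. Its image is $\det C_L$ and contains $\det W_L$. Hence $C_L=W_L$, which proves 1.

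By 1 and Steinberg's theorem, the linear part of $R_U$ contains $W'$. It fixes $U^\perp$ pointwise, so it equals $W'$. The groups $(1-\sigma)\Lambda\subset\Lambda\cap U$ with $\sigma\in W'$ span $U$ over $\R$. This proves 2.

For very general $v$, an element of $R$ that fixes $u+v$ fixes all of $u+U^\perp$. The stabilizer of $u+v$ is therefore $(R_U)_u$, which gives 3 and the direct implication in 4. Conversely, if $x$ has singular image, then so does every point of $\fix(R_x)$, because the general one has the same stabilizer as $x$. So the preimage of the singular locus is a locally finite union of subspaces $u+U^\perp$ attached to parabolic subgroups. For each of them $U/R_U$ is singular by 3.
\end{proof}

We will combine this lemma with the known classification for surfaces.

\begin{theorem}[Auffarth, Lucchini Arteche, Quezada]\label{surfaces}
Let $R'$ be a crystallographic group on $\C^2$ whose linear part is irreducible and is generated by the linear parts of pseudoreflections of $R'$. Then $\C^2/R'$ is smooth if and only if $R'$ is affinely conjugate to Example {\rm(a)}, {\rm(b)} or {\rm(f)} with $n=2$.
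\end{theorem}

Indeed, the quotient of $R'$ by its lattice acts on an abelian surface and is generated by elements with fixed points. If the quotient surface is smooth, this group has a fixed point by \cite[Thm.~1.1]{ALAtori}, and \cite[Thm.~1.1]{ALAQ} applies. The third example of that theorem is described in \cite[\S4]{ALAQ} as $G(4,2,2)$ acting on a lattice homothetic to $\Lambda_4$.

\subsection{Reduction to irreducible groups}\label{sec reduction}
Let $\Gamma$ come from a pair $(A,G)$, with $A=V/\Lambda_A$. Write $V=V_0\oplus V_1\oplus\cdots\oplus V_s$ and $W=W_1\times\cdots\times W_s$, where $V_0=V^W$ and $W_j$ acts irreducibly on $V_j$ and trivially on the other summands. Let $R_j$ be generated by the pseudoreflections of $\Gamma$ whose root line lies in $V_j$. It acts only on $V_j$, so $R=R_1\times\cdots\times R_s$.

The commutator of $\lambda\in\Lambda_A$ and a pseudoreflection of $R_j$ with linear part $\sigma$ is the translation by $(1-\sigma)\lambda$, and it lies in $R_j$. Hence $R_j$ is crystallographic on $V_j$. The group $\Lambda_0=\Lambda_A\cap V_0$ is a full lattice in $V_0$, so $\Lambda_0\times R$ is a normal subgroup of finite index in $\Gamma$. With $A_0=V_0/\Lambda_0$ and $Z_j=V_j/R_j$ we obtain a finite Galois cover
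\begin{equation}\label{cover}
A_0\times Z_1\times\cdots\times Z_s\to A/G.
\end{equation}
By Lemma \ref{lem H}, it is \'etale over the smooth locus of $A/G$.

\begin{proposition}\label{prop 21}
In Theorem \ref{main}, condition $(2)$ implies condition $(1)$.
\end{proposition}

\begin{proof}
Let $X\to A/G$ be the cover in (2). Clearly $A/G$ is smooth in codimension two. The smooth locus of the weighted projective space $X$ is simply connected, and remains so after removing a closed subset of codimension at least two. Hence $X\to A/G$ factors through \eqref{cover} over a dense open set, and then everywhere by normality. We get a finite surjection $X\to A_0\times\prod Z_j$. Since $X$ is rational of Picard number one, $A_0=0$ and $s=1$.
\end{proof}

\section{Quotients with an irreducible reflection subgroup}\label{sec irreducible}

In this section $R$ is a crystallographic group generated by pseudoreflections, with $W$ irreducible of rank $n\geq3$. By Lemma \ref{lem H} there are two tasks. We must find the groups $R$ for which $Z$ is smooth in codimension two. We must then find the elements of prime order in $\Omega$ whose fixed locus in $Z$ has codimension at most two. We call these elements \emph{bad}.

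We use the Shephard--Todd classification \cite{ST}, and the tables of parabolic subgroups and generating sets in \cite[App.~C]{OT} and \cite{BMR}.

\subsection{The possible lattices}
The use of root lattices in the next proof follows Popov \cite{Popov}.

\begin{proposition}\label{prop list}
If $Z$ is smooth in codimension two, then $R$ is affinely conjugate to a group in Table \ref{table}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem slice} and Theorem \ref{surfaces}, every irreducible parabolic subgroup of rank two is $S_3$, $G(4,2,2)$, or $G(m,1,2)$ with $m\in\{2,3,4,6\}$. This excludes $G_{23}$, $G_{27}$ and $G_{30}$, which have a dihedral parabolic subgroup of order $10$. It also excludes $G_{25}$, $G_{26}$ and $G_{32}$, which have the parabolic subgroup $G_4$. For $W=G(m,p,n)$ with $m\geq2$, the parabolic subgroup $G(m,p,2)$ leaves only
\[(m,p)\in\{(2,1),(3,1),(4,1),(6,1),(2,2),(3,3),(4,2),(4,4)\}.\]
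The groups $G(4,4,n)$, $G_{24}$ and $G_{29}$ are transitive on root lines, so the lattices cut out by $\Lambda$ on these lines all have the same covolume. They also have a parabolic subgroup of type $G(2,1,2)$, and in Example (a) the lattices $Me_1$ and $M(e_1-e_2)$ have different covolumes. So these groups are excluded too. Since $G(2,2,3)=S_4$, the remaining groups are those of the table.

Next we show that $R$ splits. Except for $G(4,2,n)$ and $G_{31}$, the group $W$ is generated by $n$ pseudoreflections, whose root lines are necessarily independent. Lift them to pseudoreflections of $R$. Their mirrors meet in a point, whose stabilizer maps onto $W$. The two other groups are generated by a parabolic subgroup $W'=G(4,2,2)$ and $n-2$ further pseudoreflections. By Theorem \ref{surfaces}, $W'$ lifts to a subgroup of $R_U$ fixing some $u+U^\perp$. Intersecting this subspace with $n-2$ mirrors, we conclude in the same way.

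We may thus assume that $R=\Lambda\rtimes W$. Let $\Lambda^0$ be the sum of the groups $\Lambda\cap L$ over all root lines $L$. All pseudoreflections of $R$ lie in $\Lambda^0\rtimes W$, so $\Lambda=\Lambda^0$.

We claim that $\Lambda$ is generated by the $W$-orbit of a single lattice $\Lambda\cap\C\alpha=M\alpha$, where $\C\alpha$ is a root line. This is clear if $W$ is transitive on root lines. Otherwise $W$ is $G(m,1,n)$, $G(4,2,n)$ or $F_4$. It then has a parabolic subgroup $G(m,1,2)$, $G(4,2,2)$ or $G(2,1,2)$, respectively, whose plane $U$ contains root lines from both orbits. So the orbit of $\Lambda\cap U$ generates $\Lambda$, and Theorem \ref{surfaces} describes $\Lambda\cap U$:
\begin{itemize}
\item For $G(m,1,2)$, it is the sum of its intersections with two conjugate root lines that belong to pseudoreflections of order $m$. For $W=G(m,1,n)$ we can therefore take $\alpha=e_1$, or else $m=2$ and $\alpha=e_1-e_2$. These are Examples (a) and (c). For $F_4$ the root $\alpha$ is short or long, and the normalizer of $W$ exchanges the two cases.
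\item For $G(4,2,2)$, it is generated by its intersections with any two non-orthogonal root lines. So we can take $\alpha=e_1-e_2$.
\end{itemize}
This proves the claim. For Weyl groups we obtain the lattices in the table. In the other cases some element of $W$ acts on $\C\alpha$ by $i$ or by $\omega$ (for $G_{33}$, use the subgroup $G(3,3,3)$). Then $M$ is homothetic to $\Z[i]$ or $\Z[\omega]$, and again we obtain the lattices in the table.
\end{proof}

Conversely, each group in the table is generated by pseudoreflections, because its lattice is generated by vectors on root lines. From now on $R=\Lambda\rtimes W$ is one of these groups. As in \cite{ALAtori}, where $\Omega$ is studied for the smooth quotients, a direct computation gives
\[\Omega=(\Lambda^\sharp/\Lambda)\rtimes(N_0/W),\qquad\Lambda^\sharp=\{v\in V\mid(1-w)v\in\Lambda\text{ for all }w\in W\},\]
where $N_0$ is the stabilizer of $\Lambda$ in the normalizer of $W$ in $\mathrm{GL}(V)$. The group $N_0$ is unitary, hence finite, and its scalars are $\mu$.

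The normalizers are known \cite[\S3]{BMM}. That of $G(m,p,n)$ is $\C^*G(m,1,n)$, except for $G(2,2,4)$ and $G(3,3,3)$. For these it is $\C^*W(F_4)$ and $\C^*G_{26}$, which contain $\C^*G(m,1,n)$ with index $3$ and $4$. For $F_4$ it contains $\C^*W$ with index $2$. The other coset exchanges long and short root lines, so it does not meet $N_0$, by comparison of covolumes. In the remaining cases the normalizer is $\C^*W$.

\subsection{The case of $S_{n+1}$}\label{sec Sn}
Here $Z$ is the linear system of $\LL=\OO_E((n+1)\cdot0)$. The group $\Omega=E[n+1]\rtimes\mu$ acts on it as the group of automorphisms of the curve $E$ that preserve $\LL$.

Let $h\in\Omega$ have order $d>1$, let $\pi:E\to E/\langle h\rangle$ be the quotient map, and linearize $\LL$. The eigenspaces of $h$ on $H^0(\LL)$ are the spaces $H^0(\LL_\chi)$, where the $d$ line bundles $\LL_\chi$ are the eigensheaves of $\pi_*\LL$. We have
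\[\pi^*\LL_\chi=\LL(-D_\chi),\qquad0\leq D_\chi\leq\Ram(\pi).\]
If $h$ is a translation, every eigenspace has dimension $(n+1)/d$. Otherwise $d\in\{2,3,4,6\}$, $E/\langle h\rangle=\PP^1$ and $\deg\Ram(\pi)=2d$, so that
\begin{equation}\label{degrees}
\frac{n+1}{d}-2\leq\deg\LL_\chi\leq\frac{n+1}{d}.
\end{equation}
Each bound is attained for at most one $\chi$, because the multiplicity of $D_\chi$ at a fixed point of $h$ determines $\chi$.

\begin{proposition}\label{prop Sn}
In Example {\rm(b)}, let $h\in\Omega$ have prime order $\ell$. Then $\dim\fix(h)=\lfloor n/\ell\rfloor$, unless $\LL$ is pulled back from $E/\langle h\rangle\cong\PP^1$, in which case $\dim\fix(h)=(n+1)/\ell$. The bad elements are exactly the forbidden ones.
\end{proposition}

\begin{proof}
One of the $\ell$ eigenspaces has dimension at least $(n+1)/\ell$, so $\dim\fix(h)\geq\lfloor n/\ell\rfloor$. By the above, equality fails exactly when the upper bound in \eqref{degrees} is attained. This proves the formula.

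The inequality $\lfloor n/\ell\rfloor\geq n-2$ holds exactly for the three pairs in (F2). The second case of the formula adds only $(n,\ell)=(5,2)$. There $h(x)=t-x$ with $t\in E[6]$, and $\LL$ is a pullback if and only if $3t=0$. This means that $t\in2E[6]$, that is, $h$ is conjugate to $-1$.
\end{proof}

\subsection{The case of $G(m,p,n)$}\label{sec Gmpn}
Let $\widetilde R=M^n\rtimes G(m,1,n)$. Then $V/\widetilde R$ is the $n$-th symmetric power of $\PP^1=E/\mu_m$, which we view as the space $\PP^n$ of binary forms $f$ of degree $n$. Following Rains \cite[\S3]{Rains}, we describe $Z$ as an abelian cover of it.

In Examples (c)--(f), let $b_1,\ldots,b_r$ be the branch points of $E\to\PP^1$, omitting the image of the origin in Example (c). The subgroup $R\subset\widetilde R$ is normal, and
\[K=\widetilde R/R\cong M/(1-\zeta_m)M\times\mu_p\cong(\Z/e\Z)^{r-1},\]
where $(e,r)=(2,3),(2,4),(3,3),(2,3)$, respectively.

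\begin{lemma}\label{lem Kummer}
In Examples {\rm(c)--(f)} we have $Z\cong\PP(1^r,e^{n+1-r})$. Its coordinates of weight $1$ are $y_j=f(b_j)^{1/e}$. Its coordinates $z_k$ of weight $e$ are any linear forms in $f$ that complete the $f(b_j)$ to a basis. The group $K=\mu_e^r/\mu_e$ acts diagonally on the $y_j$.
\end{lemma}

\begin{proof}
The pseudoreflections of $\widetilde R$ whose root line is not a coordinate axis lie in $R$. In Example (c), so do those whose mirror is $x_j=t$ with $t\in M$. Hence $Z\to\PP^n$ is branched only along the $r$ independent hyperplanes $f(b_j)=0$. The complement of these has first homology group $\Z^{r-1}$, so it has exactly one connected Galois cover with group $(\Z/e\Z)^{r-1}$. This is the cover in the statement.
\end{proof}

We now compute $\Omega$. If $v\in\Lambda^\sharp$, then $v_j-\xi v_k\in M$ for all $j\neq k$ and all $\xi\in\mu_m$. So $v\equiv(t,\ldots,t)$ modulo $M^n$, with $t\in E$ fixed by $\mu_m$. The monomial elements of $N_0$ form the group $\mu\,G(m,1,n)$. Thus an element $h\in\Omega$ with monomial linear part acts on $\PP^n$ through an automorphism $\bar h\in\Sigma$ of $\PP^1$. Conversely, every element of $\Sigma$ lifts to an affine map of $\C$. Its diagonal action normalizes $\widetilde R$, and it normalizes $R$ by the uniqueness in the last proof.

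So the elements with monomial linear part form the group $\Sigma$ in Example (a), and an extension $K.\Sigma$ in the other examples. This is all of $\Omega$ except for $G(2,2,4)$ and $G(3,3,3)$. In these two cases every element of the normalizer of $W$ preserves $\Lambda$ up to a scalar, so $K.\Sigma$ has index $3$ and $4$ in $\Omega$.

The group $\Sigma$ acts faithfully on a set of three or four points, so its elements have order $d\leq4$. An element of order $d$ acts on binary forms with eigenvalues
\begin{equation}\label{Sym}
\lambda,\ \lambda\xi,\ \ldots,\ \lambda\xi^n,
\end{equation}
where $\xi$ is a primitive $d$-th root of unity. Its fixed locus in $\PP^n$ has dimension $\lfloor n/d\rfloor$.

\begin{proposition}\label{prop Gmpn}
In Examples {\rm(a)} and {\rm(c)--(f)}, the bad elements are exactly the forbidden ones.
\end{proposition}

\begin{proof}
For Example (a) this follows from \eqref{Sym}. In the other examples, a non-trivial element of $K$ has a representative that moves at most two of the $y_j$, so it is bad. If $h\in K.\Sigma$ has prime order $\ell$ and $\bar h\neq1$, then $\dim\fix(h)\leq\lfloor n/\ell\rfloor$. So $h$ is not bad unless $(n,\ell)$ is one of the pairs in (F2). By Sylow's theorems, every element of prime order $\ell$ is conjugate into $K.\Sigma$, except possibly for $\ell=3$ with $G(2,2,4)$ and $\ell=2$ with $G(3,3,3)$. Four cases remain. We use that an automorphism of finite order of $Z$ is diagonal in suitable coordinates.

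\emph{Case $(n,\ell)=(3,2)$.} An involution of $\PP(1,1,1,e)$ preserves a plane $z=0$ and fixes a line in it. It is bad.

\emph{Case $(n,\ell)=(3,3)$.} We may assume that $\bar h$ permutes $b_1,b_2,b_3$ cyclically. It acts on cubic forms with eigenvalues $1,\omega,\omega^2,1$. Up to conjugation by $K$, its lifts to $Z$ are therefore
\[h=[y_2:y_3:\epsilon y_1:z],\qquad\epsilon\in\mu_e.\]
The eigenvalues on the $y_j$ are the three cube roots of $\epsilon$. So $h$ fixes a curve if and only if one of them lies in $\mu_e$. This fails exactly when $e=3$ and $\epsilon\neq1$, and then $\fix(h)$ is finite.

\emph{Case $(n,\ell)=(4,2)$.} Suppose first that $r=3$. We may assume that $\bar h$ exchanges $b_1$ and $b_2$ and fixes $b_3$. Lift $h$ to the coordinates so that $y_3$ is fixed. This lift is an involution, and on quartic forms its eigenvalues are $1,-1,1,-1,1$. It has eigenvalues $1,-1$ both on $y_1,y_2$ and on $y_1^e,y_2^e$. Hence $1$ is an eigenvalue of multiplicity three on the coordinates of $Z$, and $h$ is bad.

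If $r=4$, then $h$ acts on $\PP(1^4,2)$ by signs in suitable coordinates. It fixes a surface unless these signs are $(1,1,-1,-1,-1)$ up to the order of the $y_j$. In that case it fixes two lines and a point.

\emph{Case $W=G(2,2,4)$, $\ell=3$, $h\notin K.\Sigma$.} Here $\Lambda^\sharp/\Lambda$ is a $2$-group and $N_0/W=S_3\times\mu/\{\pm1\}$. So $h$ is conjugate to a linear map $\zeta\tau$, where $\zeta^3=1$ and $\tau$ is a triality. Near the image of the origin, $Z$ is isomorphic to $V/W$. The basic invariants have degrees $2,4,4,6$, and $\tau$ acts on them with eigenvalues $1,\omega,\omega^2,1$. The eigenvalues of $h$ are thus $\zeta^2,\zeta\omega,\zeta\omega^2,1$. Two of them equal $1$, so $h$ is bad.
\end{proof}

\subsection{Sporadic groups}\label{sec sporadic}
For $F_4$, $E_6$, $E_7$ and $E_8$, the variety $Z$ is the weighted projective space whose weights are $1$ and the coefficients of the coroot of the highest root \cite{Looijenga,BS}. This gives the entries of Table \ref{table}. For a well-formed weighted projective space, $c$ is the least number of weights not divisible by $\ell$, as $\ell$ runs over the primes dividing some weight. We have $\Lambda^\sharp=M\otimes P$, where $P$ is the weight lattice, and $N_0=\mu W$. This gives $\Omega$.

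For the other three groups we recall the following facts, see \cite{LT,CS}. The lattice $\Lambda$ is an integral Hermitian lattice over $\Z[i]$ or $\Z[\omega]$ with minimal norm $2$. The pseudoreflections of $W$ are the maps $x\mapsto x-\langle x,\alpha\rangle\alpha$, where $\alpha$ runs over all vectors of norm $2$, called roots. In particular $\Lambda^\sharp$ is the dual lattice. For $G_{31}$, $\Lambda$ is the Gaussian $E_8$ lattice, and for $G_{34}$ it is the Coxeter--Todd lattice. Both are unimodular and $\mu\subset W$, so $\Omega=1$. For $G_{33}$, $\Lambda$ is the orthogonal complement of a root $\alpha$ in the Coxeter--Todd lattice, so $\Lambda^\sharp/\Lambda\cong(\Z/2\Z)^2$. A vector of $\Lambda^\sharp\setminus\Lambda$ differs from a vector of the Coxeter--Todd lattice by a unit multiple of $\alpha/2$, so its norm is at least $3/2$.

In these three cases $Z$ is a weighted projective space by Rains' theorem, and the weights are tabulated in \cite[\S4]{Rains}. The next lemma derives what we need without those tables.

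\begin{lemma}\label{lem complex}
For $G_{31}$, $G_{33}$ and $G_{34}$, the singular locus of $Z$ has codimension three. For $G_{33}$ and $G_{34}$, $Z$ is not terminal. For $G_{31}$, $Z\cong\PP(1,2,3,4,5)$.
\end{lemma}

\begin{proof}
Let $U$ be the plane of a parabolic subgroup of rank two. Choose independent roots $\alpha,\beta\in U$ with $|\langle\alpha,\beta\rangle|$ maximal, and let $\Lambda'$ be the Hermitian lattice that they span. Then
\[4-|\langle\alpha,\beta\rangle|^2=\det\Lambda'=[\Lambda\cap U:\Lambda']\det(\Lambda\cap U).\]
We have $\det(\Lambda\cap U)\geq2$, since a unimodular lattice of rank two has a vector of norm $1$ (the Hermite constant in real dimension four is $\sqrt2$). So the index is $1$, unless $\alpha\perp\beta$ and the index is $2$. The latter requires the ring to be $\Z[i]$, and then $(\alpha+\beta)/(1+i)$ is a root, against our choice. Hence $\Lambda\cap U=\Lambda'$, and $\langle\alpha,\beta\rangle$ is $0$, $1$ or $1+i$ up to a unit. Accordingly $R_U$ is a product of two groups of rank one, Example (b), or Example (f). By Lemma \ref{lem slice}, $Z$ is smooth in codimension two.

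The group $G_{31}$ has a parabolic subgroup $G(4,2,3)$, and the other two have a parabolic subgroup $G(3,3,3)$. The corresponding threefold $U/R_U$ is smooth in codimension two. By Lemma \ref{lem H}, Proposition \ref{prop list} and Lemma \ref{lem Kummer}, it is a quotient of $\PP(1,1,1,2)$, respectively $\PP(1,1,1,3)$, by a group acting freely in codimension one. So it is singular, and in the second case it is not terminal. Lemma \ref{lem slice} transfers both properties to $Z$.

For $G_{31}$, the Hermitian form defines a principal polarization $\Theta$ of $V/\Lambda$, which generates the invariant part of the N\'eron--Severi group. The fixed divisor of the reflection in $\alpha$ has class $|\langle x,\alpha\rangle|^2$, a Hermitian form of trace $2$. There are $60$ reflections, so the ramification divisor has class $30\Theta$. Write $Z=\PP(a_0,\ldots,a_4)$ in well-formed weights, and let $\OO(1)$ pull back to $k\Theta$. Comparing canonical classes and degrees, with $|W|=46080$, we get
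\[k\sum a_j=30,\qquad k^4\prod a_j=46080/4!=2^7\cdot15.\]
So $k\leq2$. At least three weights are odd, since $Z$ is smooth in codimension two. If $k=1$, then by parity four weights are odd and the last is at least $2^7$, which is impossible. So the weights have sum $15$ and product $120$, and exactly three are odd. This forces $(1,2,3,4,5)$.
\end{proof}

\begin{proposition}\label{prop sporadic}
For the seven sporadic types, the bad elements are exactly the forbidden ones.
\end{proposition}

\begin{proof}
A scalar $\zeta$ acts on $V/W$ with eigenvalues $\zeta^{d_j}$, where the $d_j$ are the degrees of $W$. These are $2,6,8,12$ for $F_4$, they are $2,5,6,8,9,12$ for $E_6$, and they are $4,6,10,12,18$ for $G_{33}$. So $i$ and $\omega^{\pm1}$ are bad for $F_4$, $-1$ is bad for $E_6$, and $\omega^{\pm1}$ is bad for $G_{33}$. By Sylow's theorems, every element in (F4) is conjugate to one of these.

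Let $h$ be any other element of prime order. If $h$ is not a translation, then $W=E_n$ and every lift of $h$ has linear part $\zeta w$, with $w\in W$ and $\zeta\notin\R$. Since $w$ is real, its eigenvalue $\zeta^{-1}$ has multiplicity at most $n/2$. So $\fix(h)$ has codimension at least $n/2\geq3$.

Suppose now that $h$ is a bad translation, so $W$ is $E_6$, $E_7$ or $G_{33}$. Some lift $x\mapsto wx+v$ of $h$, with $w\in W$ and $v\in\Lambda^\sharp\setminus\Lambda$, fixes a subspace of codimension at most two. Then $v\in\im(1-w)\subset U$, where $U$ is the plane of a parabolic subgroup of type $A_2$ or $A_1\times A_1$.

For $E_6$ and $E_7$, write $v$ in a basis of $M$. We find a vector of $P\cap U$ that is not in $Q$. It lies in the dual of the root lattice of $U$, so it is congruent modulo $Q$ to a vector of norm at most $1$. But the vectors of $P\setminus Q$ have norm at least $4/3$.

For $G_{33}$, the vector $v$ itself lies in the dual of the root lattice of $U$. In type $A_2$ this gives $3v\in\Lambda$, which is impossible since $v$ has order two modulo $\Lambda$. In type $A_1\times A_1$, $v$ is congruent to a vector of norm at most $1$, against the bound $3/2$.
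\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that every $Z$ in Table \ref{table} is a weighted projective space that is smooth in codimension two. A subgroup of $\Omega$ acts freely in codimension two if and only if it has no bad element. By Propositions \ref{prop Sn}, \ref{prop Gmpn} and \ref{prop sporadic}, this means that it has no forbidden element. So $(3)\Rightarrow(2)$. Together with Lemma \ref{lem H} and Proposition \ref{prop list}, this also gives $(1)\Rightarrow(3)$. The implication $(2)\Rightarrow(1)$ is Proposition \ref{prop 21}.

Given $(R,H)$ as in (3), let $\Gamma$ be the preimage of $H$ in $N(R)$. Its pseudoreflections lie in $R$, because $H$ acts freely in codimension one. The torus $A=V/\Lambda$ is generated by elliptic curves, so it is an abelian variety, and $G=\Gamma/\Lambda$ realizes $(R,H)$.
\end{proof}

\section{Singularities of the quotients}\label{sec sing}

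\subsection{The dimension of the singular locus}
By Lemma \ref{lem H}, $\Sing(A/G)$ is the image of the union of $\Sing Z$ and the fixed loci of the elements of prime order in $H$.

\begin{proof}[Proof of Corollary \ref{cor bound}]
We have $\lfloor n/q\rfloor\leq n-4$ for all $n\geq4$. A counterexample would thus be smooth in codimension four, so it would come from Example (a) or (b) with $H\neq1$. An element of prime order $\ell$ in $H$ has $\ell\leq q$, and its fixed locus has dimension at least $\lfloor n/\ell\rfloor$. This proves the bound.

If $q\geq5$, equality holds for a translation of order $q$ in Example (b). If $q=3$, it holds for the scalar $\omega$ in Example (a) with $m=2$ and $M=\Z[\omega]$. In both cases $\Gamma$ is the semidirect product of its lattice and its linear part, so it comes from a group fixing the origin.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor isolated}]
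By the values of $c$, the variety $Z$ is $\PP^n$, $\PP(1^3,2)$, $\PP(1^3,3)$ or $\PP(1^4,2)$. On $\PP^n$, an element of prime order $\ell$ with finite fixed locus has $\ell>n\geq3$. So it is a translation in Example (b) and $\ell=n+1$. All non-zero translations then have finite fixed locus, and $H\subset E[\ell]$ since $H$ has no element of order $2$ or $3$.

On $\PP(1^3,2)$ all elements of prime order are forbidden. On $\PP(1^4,2)$ they have order $2$ or $3$, so they fix a line in an invariant $\PP^3$. Thus $H=1$ in both cases. On $\PP(1^3,3)$, the group $H$ is a $3$-group. It is conjugate to a subgroup of $K.\Sigma$ that meets $K$ trivially, so $|H|\leq3$. We saw in Proposition \ref{prop Gmpn} that the elements of order $3$ in (F2) exist and have finite fixed locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take the cover \eqref{cover}. If $A/G$ is smooth in codimension $k$, then so is each $Z_j$. If $\dim Z_j\leq2$, then $Z_j$ is $\PP^1$ or, by Theorem \ref{surfaces} and \cite{ALAQ}, $\PP^2$. Otherwise it appears in Table \ref{table} by Proposition \ref{prop list}. Since $c\leq4$ in every singular row, we get the first part of (1). If the smooth locus is simply connected, then the cover is an isomorphism and $A_0=0$.

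In the situation of (2), each $Z_j$ has dimension less than $n$, so it must be smooth. Hence some $h\in H$ of prime order $\ell$ has a non-empty discrete fixed locus in $V_0\times\prod Z_j$. It cannot permute $\ell$ factors cyclically, since it would then fix a diagonal. So $h$ acts on each $Z_j=\PP^{n_j}$ with finite fixed locus, and $\ell>n_j$. If $\ell\leq3$, we are done. If $\ell\geq5$ and $n_j\geq3$, then $n_j=\ell-1$ as in the previous proof.

It remains to see that for $n_j\leq2$ the group $\Omega$ of $R_j$ has no element of prime order $\ell\geq5$. Its translations are killed by $|W_j|$, which is prime to $\ell$. There are at most three orbits of root lines, and one of them consists of at most three lines, which span $V_j$. An element of $N_0$ of $\ell$-power order preserves each of these lines and acts on it as an automorphism of an elliptic curve. So it is trivial.
\end{proof}

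\subsection{Terminal singularities}
The \emph{age} of a matrix of finite order with eigenvalues $e^{2\pi i\theta_j}$, $0\leq\theta_j<1$, is $\sum\theta_j$. We call the $\theta_j$ its angles. By the Reid--Tai criterion \cite[\S4]{Reid}, the quotient of $\C^n$ by a finite linear group without pseudoreflections is terminal if and only if all non-trivial elements have age $>1$. Terminal varieties are smooth in codimension two \cite[Cor.~5.18]{KM}, so we assume the conditions of Theorem \ref{main}.

Every non-trivial element $g$ of a local group of $A/G$ then has at least three eigenvalues different from $1$. Consequently,
\begin{equation}\label{age}
\text{$g$ has age $>1$ if $g^2=1$ or if $g$ has two non-real conjugate eigenvalues.}
\end{equation}
In homogeneous coordinates on $Z$, the elements of the local groups are the lifts to $\C^{n+1}$ of elements of $H$ that fix a non-zero vector. Their ages can be computed on $\C^{n+1}$.

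\begin{proposition}\label{prop term classical}
The quotient $A/G$ is terminal in Examples {\rm(a)}, {\rm(b)}, {\rm(c)}, {\rm(d)} and {\rm(f)}, and for $W=G_{31}$.
\end{proposition}

\begin{proof}
Let $g\neq1$ be such a lift of an element $h\in H$ of order $d$.

In Examples (a) and (b) we have $g^d=1$, so we may assume $d\geq3$. In Example (a), all $d$-th roots of unity are eigenvalues of $g$, by \eqref{Sym}. The same holds for translations in Example (b). For the other elements in Example (b), (F2) gives $n\geq4$, and $n\geq5$ if $d$ is even. By \eqref{degrees}, all $d$-th roots of unity are again eigenvalues, with at most one exception when $d=n+1=6$. In all cases \eqref{age} applies.

In Examples (c), (d) and (f) we may assume after conjugation that $h\in K.\Sigma$. Indeed, for $G(2,2,4)$ the Sylow $3$-subgroups of $\Omega$ have exponent $3$, so an element that permutes the three cosets of $K.\Sigma$ cyclically has a forbidden power. By (F1), $\bar h$ has order $d$, so it has a cycle of length $d$ on the $b_j$. The eigenvalues of $g$ on the $y_j$ therefore include a coset of $\mu_d$.

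If $d\geq3$, the angles in this coset add up to at least $1$. Equality holds only for $\{1,\omega,\omega^2\}$, and then \eqref{age} applies. If $d\leq2$ and $g^2\neq1$, then $d=2$ and $g^2$ acts as $-1$ on the $y_j$. So $i$ and $-i$ are eigenvalues, and \eqref{age} applies again.

For $G_{31}$ we have $H=1$. The eigenvalues of $g$ are $\lambda,\lambda^2,\ldots,\lambda^5$ with $\lambda$ of order at most $5$, and we conclude by \eqref{age}.
\end{proof}

For the sporadic Weyl groups we use the real structure of $W$ instead of coordinates.

\begin{proposition}\label{prop term Weyl}
Let $W$ be $F_4$, $E_6$, $E_7$ or $E_8$. If $A/G$ is not terminal, then $W=E_6$ and $H$ contains a conjugate of $\omega$.
\end{proposition}

\begin{proof}
For $x\in V$, let $W(x)\subset\Gamma_x$ be the subgroup generated by pseudoreflections. We identify it with its linear part, a subgroup of $W$. The local group at $x$ is $\Gamma_x/W(x)$, acting on $T=V/W(x)\cong\C^n$. The action is linear for a suitable choice of basic invariants, whose degrees give a grading $T=\bigoplus T_k$ with $T_1=V^{W(x)}$.

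Suppose that $g\neq1$ has age at most $1$. Choose a representative $\gamma\in\Gamma_x$ of $g$ with $\dim\fix(\gamma)$ maximal. This dimension is then the multiplicity of the eigenvalue $1$ of $g$. Let $x'$ be a general point of $\fix(\gamma)$ near $x$. By Steinberg's theorem, the $\gamma$-equivariant map $V/W(x')\to V/W(x)$ is a local isomorphism at the image of $x'$. So replacing $x$ by $x'$ does not change the eigenvalues. After doing so, $W(x)$ fixes $\fix(\gamma)$ pointwise, and hence the eigenvalue $1$ of $g$ occurs only in $T_1$.

Write the linear part of $\gamma$ as $\zeta w$, with $\zeta\in\mu$ and $w\in W$. Then $w$ normalizes $W(x)$ and acts on each $T_k$ by a real matrix, and $g$ acts on $T_k$ as $\zeta^kw$. If $\zeta=\pm1$, then $g$ is real, which contradicts \eqref{age}. So $\zeta\notin\R$. This excludes $F_4$, for which $H=1$.

A real eigenvalue of $w$ on $T_k$ gives an eigenvalue $\pm\zeta^k\in\mu_4\cup\mu_6$ of $g$. It is not $1$: for $k=1$ because $\zeta\notin\R$, and for $k\geq2$ by the choice of $x$. Its angle is thus at least $1/6$. A pair of non-real conjugate eigenvalues of $w$ gives two distinct eigenvalues of $g$ with product $\zeta^{2k}\in\mu_2\cup\mu_3$. Their angles add up to at least $1/3$. Therefore $g$ has age at least $n/6$. It follows that $W=E_6$ and that all these estimates are equalities.

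By (F4), $H$ has odd order, so $\zeta=\omega^{\pm1}$, and we may take $M=\Z[\omega]$. If $W(x)\neq1$, the invariant quadratic form gives an eigenvalue $1$ of $w$ on $T_2$. Then $\zeta^2$ would have angle $1/6$, which is false. So $W(x)=1$ and $g=\zeta w$. The equalities force $\zeta=\omega^2$ and place all angles of $g$ in $[0,1/3]$. Thus all eigenvalues of $w$ have real part at most $-1/2$, and the real quadratic form
\[(w\lambda,\lambda)+\tfrac12(\lambda,\lambda)\]
is negative semidefinite. The $27$ weights in a minuscule orbit have norm $4/3$ and mutual scalar products at least $-2/3$. The form therefore vanishes on them, and so it vanishes identically. This means that $w^2+w+1=0$.

In the original coordinates, $\gamma(y)=\omega^2wy+v$ with $v\in\Lambda^\sharp\cap\im(1-\omega^2w)$. Hence $w^{-1}v=\omega v$. Writing $v=a+\omega b$ with $a,b\in P$, we get $b=-w^{-1}a$, so $v\equiv(1-\omega)a$ modulo $\Lambda$. The image of $\gamma$ in $\Omega=E[3]\rtimes\mu$ is therefore conjugate to $\omega^2$, and its inverse is conjugate to $\omega$.
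\end{proof}

\begin{proof}[Proof of Theorem \ref{terminal}]
By the last two propositions, it remains to see that the excluded quotients are not terminal. In Example (e), $Z$ has a singularity of transversal type $\frac13(1,1,1)$. For $G_{33}$ and $G_{34}$, $Z$ is not terminal by Lemma \ref{lem complex}. The local groups of $Z/H$ contain those of $Z$, so $Z/H$ is not terminal either. For $E_6$, the scalar $\omega^2$ acts on $V/W$ with eigenvalues $\omega,\omega,\omega,1,1,1$, so it has age $1$.
\end{proof}

\end{document}
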